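# Optimal time to solution of reverse annealing for the fully-connected $p$-spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reverse annealing is a form of quantum annealing that starts from a classical guess at the solution. For the fully-connected $p$-spin model, numerical work has indicated that its time to solution is polynomial in the system size $N$ when the overlap $m_0$ between guess and solution exceeds a threshold. We determine analytically the best time to solution that the same Hamiltonian allows. For every $p\ge3$ it is of order $\min\{m_0^{-(p-2)},N^{(p-2)/2}\}$, uniformly in $m_0$. There is thus no threshold, and any fixed positive overlap gives a time independent of $N$. The optimal scaling is reached by pairs of pulses that amplify the magnetization while cancelling each other's spin squeezing. A matching lower bound holds even with arbitrary drivers and ancillas. We also prove that optimally scheduled forward annealing takes a time of order $N^{(p-2)/2}$, improving on the known $O(N^{p-1})$. When both schedules are optimized, the speedup due to a guess of fixed overlap is therefore polynomial, with exponent exactly $(p-2)/2$.

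## I. Introduction

Quantum annealing (QA) searches for the minimum of a classical cost function by evolving a quantum system under that function and a transverse field [1,2]. Forward annealing begins in the uniform superposition. Reverse annealing begins in a classical configuration believed to be correlated with the solution [3]. A standard test case is the fully-connected $p$-spin ferromagnet with $p\ge3$, where the forward path meets a first-order transition with an exponentially small gap [4,5].

Ohkuwa, Nishimori and Lidar [6] showed by an equilibrium analysis that adiabatic reverse annealing (ARA) can go around this transition if the overlap $m_0$ between guess and solution is above a threshold. Yamashiro *et al.* [7] then integrated the Schrödinger equation for $p=3$. They found a time to solution (TTS) that grows polynomially with $N$ on a path avoiding the transition, and exponentially on paths crossing it. Later work added counterdiabatic terms [8], optimized the schedules numerically [9], and included decoherence [10,11]. It also produced a classical counterpart that succeeds over a slightly wider range of overlaps [12]. To our knowledge, it has remained unknown how short the TTS can be, and whether the threshold limits the Hamiltonian or only the slow schedules.

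Fast schedules are known to help in related settings. Diabatic and bang-bang schedules solve certain other permutation-symmetric problems in constant time [13,14]. For the $p$-spin model, Wauters, Mbeng and Santoro [16] showed that the quantum approximate optimization algorithm (QAOA) [15], a pulsed form of forward annealing, prepares the ground state in time $O(N^{p-1})$. In the other direction, the variance bound of García-Pintos, Sahasrabudhe and Arenz [17], applied to this model, requires a duration $\Omega(N^{(p-2)/2})$ for a forward run of high fidelity. The same exponent appears in a heuristic calculation of the signal strength at which deep QAOA gains a nonzero overlap with the solution of a noisy version of the model [18].

Here we find the optimal TTS up to constant factors, for all $p\ge3$ and all overlaps. We keep the Hamiltonian, control range and initial state of Ref. [7], and change only the schedule. At fixed $m_0>0$ the polynomial TTS of Ref. [7] becomes a constant, and this holds below the static threshold as well as above it. We also close the gap between the two bounds for forward annealing. All results are proved analytically.

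Section II states the results and constructs the reverse-annealing schedules. Section III treats forward annealing, Sec. IV proves the lower bound, and Sec. V gives conclusions and limitations.

## II. Pulsed reverse annealing

The Hamiltonian of Refs. [6,7] is

$$
H(t)=sH_0+(1-s)(1-\lambda)H_{\rm init}+\Gamma(1-s)\lambda V_{\rm TF},\tag{1}
$$

with fixed $\Gamma>0$ and

$$
H_0=-N\Big(\frac1N\sum_i\sigma_i^z\Big)^p,\qquad H_{\rm init}=-\sum_i\epsilon_i\sigma_i^z,\qquad V_{\rm TF}=-\sum_i\sigma_i^x.\tag{2}
$$

The guess $\epsilon\in\{\pm1\}^N$ has $Nc$ entries equal to $+1$, where $1/2\le c\le1$. Its overlap with the all-up ground state $|{\uparrow}\rangle$ is $m_0=2c-1$. Reverse annealing starts in $|\epsilon\rangle$. Forward annealing starts with all spins along $x$, in the state $|+\rangle$, and has $\lambda\equiv1$.

A schedule is a pair of piecewise continuous functions $s,\lambda:[0,\tau]\to[0,1]$. It may depend on $N,p,\Gamma$ and $c$. Knowing $c$ is a mild assumption, since the cost of the guess is $-Nm_0^p$.

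If a run ends in a ground state with probability $P$, its TTS [19] at a fixed confidence $p_d\in(0,1)$ is

$$
{\rm TTS}=\tau\max\Big\{1,\frac{\ln(1-p_d)}{\ln(1-P)}\Big\},\qquad\tau\ge1.\tag{3}
$$

The maximum and the condition $\tau\ge1$ exclude fractions of a run and runs of vanishing cost. A shorter run can be padded by waiting at $s=1$. Let $T_{\rm RA}$ and $T_{\rm QA}$ be the infima of the TTS over reverse and forward schedules.

Unless stated otherwise, constants depend only on $p$, $\Gamma$ and $p_d$, and $N$ exceeds such a constant. Our main result is the following.

*For every integer $p\ge3$, uniformly in $c$,*

$$
\boxed{\;T_{\rm RA}=\Theta\big(m_*^{-(p-2)}\big),\qquad T_{\rm QA}=\Theta\big(N^{(p-2)/2}\big),\qquad m_*=\max\{m_0,N^{-1/2}\}.\;}\tag{4}
$$

*Moreover, for every $\eta>0$ there are constants $N_\eta$ and $C_\eta$ such that, whenever $Nm_0^2\ge N_\eta$, a reverse schedule that does not depend on $N$ achieves*

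$$
P\ge1-\eta,\qquad\tau\le C_\eta\,m_0^{-(p-2)}.\tag{5}
$$

Below we write $q=p-1$ and ignore global phases. The distance between two states is the norm of their difference, minimized over a phase. Errors measured in this way add along a sequence of unitaries.

### A. Mean-field motion and fluctuations

Our schedules switch among the points $(s,\lambda)=(1,1)$, $(0,1)$ and $(0,0)$, where the Hamiltonian is $H_0$, $\Gamma V_{\rm TF}$ and $H_{\rm init}$, respectively. The last two generate periodic evolutions. The following operations are therefore available.

1. Any rotation of all spins about $x$, in time $O(1)$.
2. Any common rotation of the spins $\tilde{\boldsymbol\sigma}_i=(\sigma_i^x,\epsilon_i\sigma_i^y,\epsilon_i\sigma_i^z)$, in time $O(1)$. Indeed, $V_{\rm TF}=-\sum_i\tilde\sigma_i^x$ and $H_{\rm init}=-\sum_i\tilde\sigma_i^z$ generate the three Euler rotations.
3. For any unit vector $\mathbf n\perp\mathbf x$ and any $t\ge0$, the pulse

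$$
U_{\mathbf n}(t)=\exp(itNM_{\mathbf n}^p),\qquad M_{\mathbf n}=\frac1N\sum_i\mathbf n\cdot\boldsymbol\sigma_i,\tag{6}
$$

in time $t+O(1)$. It is $e^{-itH_0}$ conjugated by operation 1.

Let $\psi$ be a product state with $\mu=\langle M_{\mathbf n}\rangle>0$. Expanding around $\mu$ gives an exact factorization $U_{\mathbf n}(t)=RW$ into commuting operators,

$$
\begin{aligned}
R&=e^{i\theta NM_{\mathbf n}/2},& \theta&=2pt\mu^{q},\\
W&=e^{iG},& G&=\sum_{j=2}^pG_j,\qquad G_j=tN\binom pj\mu^{p-j}(M_{\mathbf n}-\mu)^j.
\end{aligned}\tag{7}
$$

The factor $R$ turns each Bloch vector $\mathbf v$ about $\mathbf n$ according to $d\mathbf v/d\theta=\mathbf v\times\mathbf n$. The factor $W$ contains the fluctuations, and its leading term $G_2$ is one-axis twisting [20]. In a product state $M_{\mathbf n}$ is an average of independent bounded variables, so $\|(M_{\mathbf n}-\mu)^j\psi\|\le CN^{-j/2}$. Hence

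$$
\|G_j\psi\|\le Ct\mu^{p-2}(\sqrt N\mu)^{2-j}.\tag{8}
$$

We write $|\boldsymbol\omega\rangle$ for the coherent state with all Bloch vectors equal to $\boldsymbol\omega$. Its *tilt* is the angle between $\boldsymbol\omega$ and $\mathbf x$. Operation 1 turns any coherent state of tilt $\pi/2$ into $|{\uparrow}\rangle$, so the task is to reach that tilt.

The guess is used only once, in a *seeding step* that creates a nonzero tilt. Initially all $\tilde{\boldsymbol\sigma}_i$ point along $z$. Rotate them to $(1,0,1)/\sqrt2$, so that $\mu=\langle M_{\mathbf z}\rangle=m_0/\sqrt2$. Then apply $U_{\mathbf z}(t)$ with $0<\theta\le\pi/2$. The factor $R$ takes the Bloch vector of $\tilde{\boldsymbol\sigma}_i$ to $(\cos\theta,-\epsilon_i\sin\theta,1)/\sqrt2$. A common rotation about $y$, by operation 2, takes this to

$$
(\cos\alpha,\,-\epsilon_i\sin\alpha,\,0),\qquad\sin\alpha=\frac{\sin\theta}{\sqrt2}.\tag{9}
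$$

In terms of the original spins this vector is $(\cos\alpha,-\sin\alpha,0)$ at every site.

Any tilt $\alpha\le\pi/4$ can be produced in this way, with $\theta\le C\alpha$. By Eq. (8) and $\|(W-1)\psi\|\le\|G\psi\|$, for $Nm_0^2\ge2$ the pulse length and the distance from the coherent state satisfy

$$
t\le C\alpha/m_0^{\,p-1},\qquad\text{distance}\le Ct\mu^{p-2}\le C'\alpha/m_0.\tag{10}
$$

### B. A schedule with two pulses of the cost function

Before optimizing, we give a short explicit schedule that already removes the threshold. Perform the seeding step with $\theta=\pi/2$, for which $\boldsymbol\omega=(1,-1,0)/\sqrt2$. Next apply a pulse about $\mathbf n=-\mathbf y$, with $\mu=1/\sqrt2$ and $\theta=\pi/2$. Its factor $R$ takes $\boldsymbol\omega$ to $(0,-1,-1)/\sqrt2$, which we finally rotate to $\mathbf z$.

The total time spent under $H_0$ is $\frac{\pi}{4p}2^{q/2}(1+m_0^{-q})$. For fixed $m_0>0$ we claim that the probability $P_\uparrow$ of ending in $|{\uparrow}\rangle$ obeys

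$$
\lim_{N\to\infty}P_\uparrow=\Big[\Big(1-\frac{(1-m_0^2)\kappa_1\kappa_2}{4}\Big)^2+\frac{(\kappa_1+\kappa_2)^2}{4}\Big]^{-1/2},\qquad
\kappa_1=\frac{\kappa_2}{m_0},\quad\kappa_2=\frac{\pi q}{2\sqrt2}.\tag{11}
$$

To derive this, move all rotations to the two ends of the amplitude. It becomes $\langle\boldsymbol\omega|W_2W_1|\boldsymbol\omega\rangle$, where $W_1$ and $W_2$ are functions of

$$
Q_1=\sqrt{\tfrac2N}\sum_i\epsilon_i\big(\sigma_i^x-\tfrac1{\sqrt2}\big),\qquad Q_2=\sqrt{\tfrac2N}\sum_i\big(-\sigma_i^y-\tfrac1{\sqrt2}\big),
$$

respectively. By Eq. (8), each $W_l$ may be replaced by $e^{i\kappa_lQ_l^2/4}$ with an error $O(N^{-1/2})$ at fixed $m_0$. Factorizing over sites gives

$$
\langle\boldsymbol\omega|e^{iuQ_2}e^{ivQ_1}|\boldsymbol\omega\rangle=\prod_i\Big[1-\frac{u^2+v^2-2\epsilon_iuv}{2N}+O(N^{-3/2})\Big]\to e^{-(u^2+v^2)/2+m_0uv}.
$$

The limit is the characteristic function of standard Gaussians $Z_2,Z_1$ with correlation $-m_0$.

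The convergence extends to $\langle f(Q_2)g(Q_1)\rangle$ for bounded continuous $f$ and $g$. To see this, approximate them on a large interval by uniformly bounded trigonometric polynomials, and control the tails by $\langle Q_l^2\rangle=1$. The amplitude therefore tends to

$$
\mathbb E\,e^{i(\kappa_1Z_1^2+\kappa_2Z_2^2)/4}=\big[(1-i\kappa_1/2)(1-i\kappa_2/2)+m_0^2\kappa_1\kappa_2/4\big]^{-1/2},
$$

which proves Eq. (11).

For $p=3$, Eq. (11) equals about $0.34$, $0.24$ and $0.12$ at $c=0.8$, $0.7$ and $0.6$. For comparison, the path $s=\lambda$ of Ref. [7] at $\Gamma=1$ meets a first-order transition already at $c=0.8$.

This schedule has an $N$-independent TTS. However, its duration grows as $m_0^{-(p-1)}$ for small $m_0$, and squeezing lowers its success probability. We now remove both defects.

### C. Cancellation of squeezing

Undoing one twist with another is familiar from quantum metrology [21,22]. Here the sign of $H_0$ cannot be reversed, and the two pulses must also produce a net motion.

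Fix $\boldsymbol\omega$ with tilt $a\in(0,\pi/2)$. Let $\mathbf e_1$ be the unit tangent vector in the direction of increasing tilt, and let $\mathbf e_2=\boldsymbol\omega\times\mathbf e_1$. Then $\mathbf x=\boldsymbol\omega\cos a-\mathbf e_1\sin a$. The axes $\mathbf n\perp\mathbf x$ with $\mu=\mathbf n\cdot\boldsymbol\omega>0$ are

$$
\mathbf n=\mu\boldsymbol\omega+\sqrt{1-\mu^2}\,(\mathbf e_1\cos\gamma+\mathbf e_2\sin\gamma),\qquad\frac{\mu}{\sqrt{1-\mu^2}}=\tan a\cos\gamma,\qquad|\gamma|<\frac\pi2.\tag{12}
$$

We measure the length of a pulse by its *twist* $\kappa$, defined by

$$
\kappa=2pq\,t\mu^{p-2}(1-\mu^2),\qquad\text{so that}\qquad\theta=\frac{\kappa\mu}{q(1-\mu^2)}.\tag{13}
$$

A *double pulse* consists of two pulses $U_l=R_lW_l$, $l=1,2$, with the same twist $\kappa>0$ and with axes satisfying

$$
\gamma_1-\gamma_2\equiv\arctan(2/\kappa)\pmod\pi.\tag{14}
$$

Its starting point $\boldsymbol\omega_-$ is the vector that $R_1$ carries to $\boldsymbol\omega$. Its end point $\boldsymbol\omega_+$ is the image of $\boldsymbol\omega$ under $R_2$.

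A rotation takes $\boldsymbol\omega$ to $\mu\mathbf n+(\boldsymbol\omega-\mu\mathbf n)\cos\theta+(\boldsymbol\omega\times\mathbf n)\sin\theta$. Taking the $x$ component gives the tilts $\alpha_\pm$ of $\boldsymbol\omega_\pm$:

$$
\begin{aligned}
\cos\alpha_-&=\cos a\,(\cos\theta_1-\mu_1\tan\gamma_1\sin\theta_1),\\
\cos\alpha_+&=\cos a\,(\cos\theta_2+\mu_2\tan\gamma_2\sin\theta_2).
\end{aligned}\tag{15}
$$

*A double pulse maps $|\boldsymbol\omega_-\rangle$ to $|\boldsymbol\omega_+\rangle$ with an error*

$$
{\rm dist}\big(U_2U_1|\boldsymbol\omega_-\rangle,\,|\boldsymbol\omega_+\rangle\big)\le\frac{C}{\sqrt N\min(\mu_1,\mu_2)},\tag{16}
$$

*where $C$ depends only on $p$ and on upper bounds for $\kappa$ and $\tan a$.*

To prove this we may assume $\sqrt N\mu_l\ge1$, since the bound is otherwise trivial. We have $U_1|\boldsymbol\omega_-\rangle=W_1|\boldsymbol\omega\rangle$ and $U_2^\dagger|\boldsymbol\omega_+\rangle=W_2^\dagger|\boldsymbol\omega\rangle$. It suffices to compare these two states.

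Identify the symmetric state having $k$ spins flipped relative to $\boldsymbol\omega$ with the Fock state $|k\rangle$ of a boson $b$, and put $\hat k=b^\dagger b$. The Holstein–Primakoff representation [23] gives

$$
Q\equiv\frac{\sqrt N(M_{\mathbf n}-\mu)}{\sqrt{1-\mu^2}}=e^{-i\gamma}b_N+e^{i\gamma}b_N^\dagger-\frac{2\tan a\cos\gamma}{\sqrt N}\,\hat k,\qquad b_N=(1-\hat k/N)_+^{1/2}\,b.\tag{17}
$$

The right-hand side is self-adjoint on the whole Fock space and leaves the subspace $k\le N$ invariant. Equations (7) and (13) give

$$
G=\frac\kappa4Q^2+\sum_{j=3}^pg_jQ^j,\qquad|g_j|\le C(\sqrt N\mu)^{2-j}.
$$

Let $X_\gamma=e^{-i\gamma}b+e^{i\gamma}b^\dagger$ and $\phi_u=e^{iu\kappa X_\gamma^2/4}|0\rangle$ for $|u|\le1$. This state is annihilated by $b-\frac{i}{2}u\kappa(b+e^{2i\gamma}b^\dagger)$, so

$$
\phi_u\propto e^{\zeta b^{\dagger2}/2}|0\rangle,\qquad\zeta=\frac{iu\kappa\,e^{2i\gamma}}{2-iu\kappa}.\tag{18}
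$$

Its Fock amplitudes decay geometrically, uniformly for bounded $\kappa$.

The operators $Q$ and $X_\gamma$ are tridiagonal, with entries at most $C(k+1)$ in row $k$. The entries of their difference are at most $C(k+1)/\sqrt N$, because $1-(1-y)_+^{1/2}\le\sqrt y$ for $y\ge0$. It follows that $\|Q^j\phi_u\|\le C$ for $j\le p$, and that $\|(Q^2-X_\gamma^2)\phi_u\|\le C/\sqrt N$. Duhamel's formula now yields

$$
\big\|e^{\pm iG}|0\rangle-\phi_{\pm1}\big\|\le\int_0^1\big\|(G-\kappa X_\gamma^2/4)\phi_{\pm u}\big\|\,du\le\frac{C}{\sqrt N\mu}.\tag{19}
$$

Thus $W_1|\boldsymbol\omega\rangle$ and $W_2^\dagger|\boldsymbol\omega\rangle$ are close to the states (18) with

$$
\zeta_1=\frac{i\kappa e^{2i\gamma_1}}{2-i\kappa},\qquad\zeta_2=\frac{-i\kappa e^{2i\gamma_2}}{2+i\kappa}.
$$

These coincide exactly when $e^{2i(\gamma_1-\gamma_2)}=(\kappa+2i)/(\kappa-2i)$, which is condition (14). This proves Eq. (16).

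### D. Amplification of a small tilt

The construction of Sec. II C is covariant under rotations about $x$, so only tilts need to be matched when double pulses are concatenated. We use two kinds.

The first kind multiplies a small tilt by a constant factor. Take $\kappa=2$, $\gamma_1=0$ and $\gamma_2=-\pi/4$, which satisfy Eq. (14). As $a\to0$,

$$
\mu_1\simeq a,\qquad\mu_2\simeq a/\sqrt2,\qquad\theta_1\simeq2a/q,\qquad\theta_2\simeq\sqrt2\,a/q,
$$

with corrections $O(a^3)$. Equation (15) then gives

$$
\alpha_-^2=\Big(1+\frac4{q^2}\Big)a^2+O(a^4),\qquad\alpha_+^2=\Big(1+\frac2q+\frac2{q^2}\Big)a^2+O(a^4).\tag{20}
$$

For $q\ge2$, the limiting ratio $\alpha_-^2/\alpha_+^2=(q^2+4)/(q^2+2q+2)$ lies strictly between $1/2$ and $1$.

By continuity there are constants $\alpha_0\in(0,\pi/4]$ and $\rho<1$ with the following property. Every $\alpha_+\in(0,\alpha_0]$ is the final tilt of such a double pulse, with $1/2\le\alpha_-/\alpha_+\le\rho$ and with $\mu_1,\mu_2$ comparable to $\alpha_+$. By Eqs. (13) and (16), this double pulse takes time $O(\alpha_+^{-(p-2)})$ and has error $O(1/(\sqrt N\alpha_+))$.

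The second kind takes the fixed tilt $\alpha_0$ to $\pi/2$. Start from $\boldsymbol\omega_-=\mathbf x\cos\alpha_0+\mathbf z\sin\alpha_0$, choose $\mathbf z$ as the first axis, and treat $\theta_1\in(0,\pi/2)$ as a parameter. Then

$$
\mu_1=\sin\alpha_0,\qquad\cos a=\cos\alpha_0\cos\theta_1,\qquad\cos\gamma_1=\frac{\tan\alpha_0}{\tan a},\qquad\kappa=\frac{q\theta_1\cos^2\alpha_0}{\sin\alpha_0}.
$$

As $\theta_1\to\pi/2$, we have $\tan a\to\infty$ and $|\gamma_1|\to\pi/2$, while $\kappa$ tends to a finite positive limit $\kappa_\infty$. For $\theta_1$ near $\pi/2$, Eq. (14) therefore defines a continuous $\gamma_2\in(-\pi/2,\pi/2)$, with

$$
\cos\gamma_2\to\sin\arctan(2/\kappa_\infty)>0.
$$

Equations (12) and (13) imply that $\mu_2\to1$ and that $\theta_2\to\infty$ continuously. By Eq. (15), $\cos\alpha_+$ has the sign $(-1)^k$ when $\theta_2=k\pi$. It must therefore vanish for some $\theta_1<\pi/2$. Fix such a value. The resulting double pulse depends only on $p$, takes time $O(1)$, and has error $O(N^{-1/2})$.

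Now work backward from $\alpha_0$. Let $\alpha_{j+1}$ be the initial tilt of the double pulse of the first kind that ends at $\alpha_j$, so that

$$
1/2\le\alpha_{j+1}/\alpha_j\le\rho.\tag{21}
$$

Run these double pulses from $\alpha_j$ up to $\alpha_0$, apply the one of the second kind, and rotate to $\mathbf z$. The durations and the errors are both bounded by geometric series. We have proved the following statement.

*For each $j$ and each Bloch vector $\boldsymbol\omega$ of tilt $\alpha_j$, there is an $N$-independent sequence of pulses of $H_0$ and $V_{\rm TF}$ alone whose unitary $A_j$ satisfies*

$$
\text{duration}\le C\alpha_j^{-(p-2)},\qquad{\rm dist}\big(A_j|\boldsymbol\omega\rangle,|{\uparrow}\rangle\big)\le\frac{C}{\sqrt N\alpha_j}.\tag{22}
$$

### E. Time to solution

Let $0<\delta\le\alpha_0$ and $Nm_0^2\ge2$. By Eq. (21), some $\alpha_j$ lies in $[\delta m_0/2,\delta m_0]$. Seed this tilt and then apply $A_j$. Equations (10) and (22) give

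$$
\tau\le C(\delta m_0)^{-(p-2)},\qquad\sqrt{1-P}\le C\Big(\delta+\frac1{\delta\sqrt N\,m_0}\Big).\tag{23}
$$

Choosing first $\delta$ small and then $N_\eta$ large proves Eq. (5). Taking $\eta=1/2$ gives the upper bound on $T_{\rm RA}$ in Eq. (4) whenever $Nm_0^2\ge N_{1/2}$.

In the remaining range, $m_*$ is comparable to $N^{-1/2}$. Operation 2 turns $|\epsilon\rangle$ into $|+\rangle$ in time $O(1)$, so the bound follows from the forward schedule of the next section.

## III. Pulsed forward annealing

The state $|+\rangle$ has zero tilt. We use one long pulse to give it a component along a coherent state of tilt of order $N^{-1/2}$, and then amplify that component.

Let $Z=N^{-1/2}\sum_i\sigma_i^z$. A pulse of $H_0$ of length $vN^{(p-2)/2}$ produces $\psi=e^{ivZ^p}|+\rangle$. The state $e^{iKZ}|+\rangle$ is coherent, with tilt $2K/\sqrt N$. Their overlap is

$$
F_N(v,K)=\mathbb E\,e^{i(vZ^p-KZ)},\tag{24}
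$$

where $Z$ is now a normalized sum of $N$ independent uniform signs. If $2K/\sqrt N=\alpha_j$, Eq. (22) implies

$$
|\langle{\uparrow}|A_j|\psi\rangle|\ge|F_N(v,K)|-C/K.\tag{25}
$$

It remains to make the overlap decay more slowly than $1/K$.

By the central limit theorem, $F_N$ tends to the corresponding Gaussian average $F$. The convergence is uniform on compact sets, because the derivatives of $F_N$ are bounded by moments of $Z$. Put $v=K/(py^q)$ with $y\in[1,2]$. Then

$$
F=\frac1{\sqrt{2\pi}}\int e^{-z^2/2+iK\Phi(z)}dz,\qquad\Phi(z)=\frac{z^p}{py^q}-z.
$$

The phase is stationary at $z=y$, where $\Phi=-qy/p$ and $\Phi''=q/y$. For odd $p$ there is a second stationary point at $-y$, whose contribution is the complex conjugate of the first. There are no others. The stationary-phase formula [24] gives, uniformly in $y\in[1,2]$,

$$
F=e^{-y^2/2}\sqrt{\frac{y}{qK}}\,\big(e^{i\vartheta}+\mathbf 1_{p\text{ odd}}\,e^{-i\vartheta}\big)+O(K^{-3/2}),\qquad\vartheta=\frac\pi4-\frac{Kqy}{p}.\tag{26}
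$$

Once $Kq/p\ge\pi$, we can choose $y$ so that $\vartheta\in\pi\mathbb Z$. Then $|F|\ge e^{-2}(qK)^{-1/2}-O(K^{-3/2})$.

Fix a constant $K_0$ so large that $|F|-C/K\ge\frac12e^{-2}(qK)^{-1/2}$ for all $K\ge K_0$, with this choice of $y$. For large $N$, Eq. (21) provides a $j$ with $K=\sqrt N\alpha_j/2\in[K_0,2K_0]$. Equation (25) then bounds the success probability below by a positive constant.

Both the first pulse and $A_j$ take time $O(N^{(p-2)/2})$, and neither uses $H_{\rm init}$. This proves the upper bound on $T_{\rm QA}$ and completes the one on $T_{\rm RA}$.

## IV. Lower bound for arbitrary protocols

We prove the lower bound in a Hamiltonian-oracle model [25] that contains all schedules of Eq. (1). Hide the solution $\xi\in\{\pm1\}^N$ by setting

$$
H_0^\xi=-NM_\xi^p,\qquad M_\xi=\frac1N\sum_i\xi_i\sigma_i^z.
$$

The string $\xi$ is uniform among those that agree with the known guess $\epsilon$ on exactly $Nc$ sites. A protocol evolves the qubits and any finite number of ancillas for a time $\tau$ under

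$$
H(t)=S(t)\otimes H_0^\xi+H_c(t),\qquad\|S(t)\|\le1.\tag{27}
$$

Here $S$ acts on the ancillas and the strength of $H_c$ is unrestricted. The operators $S$ and $H_c$, the initial state and the final measurement may depend on $\epsilon$ and $c$, but not on $\xi$. Let $\bar P$ be the probability, averaged over $\xi$, that the output is a ground state of $H_0^\xi$.

For a schedule of Eq. (1), conjugate by $\sigma_i^x$ at every site with $\xi_i=-1$. This maps $H_0^\xi$ to $H_0$, fixes $V_{\rm TF}$ and $|+\rangle$, and replaces $\epsilon_i$ by $\xi_i\epsilon_i$. Together with permutation symmetry, it shows that $\bar P=P$.

### A. Success probability

*There is a constant $D=D(p)$ such that, if $m_*^2\le1/(16p)$ and $\chi\equiv D\tau m_*^{p-2}\le1$, every protocol of the form (27) satisfies*

$$
\bar P\le2\chi^{2Nm_*^2}+16e^{-N/32}.\tag{28}
$$

The proof combines the polynomial method [26] with the counting argument of Ref. [27]. The dependence on $m_0$ comes from the fact that $M_\xi$ has small norm on polynomials of low degree.

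Let $L=N(1-c)$, so that $N/4\le L\le N/2$. We can generate $\xi$ as follows. Choose $L$ disjoint pairs of sites at random, and set $\xi_i=\epsilon_i$ on the $Nm_0$ unpaired sites. On the $l$th pair $(i,j)$, set $\xi_i=\nu_l\epsilon_i$ and $\xi_j=-\nu_l\epsilon_j$, where the $\nu_l$ are independent uniform signs. It suffices to prove Eq. (28) for each fixed pairing. For such a pairing,

$$
M_\xi=M^{(0)}+\frac1N\sum_{l=1}^L\nu_ld_l,\qquad\|M^{(0)}\|\le m_0,\quad\|d_l\|\le2,\tag{29}
$$

where $M^{(0)}$ and the Hermitian operators $d_l$ do not depend on $\nu$.

Regard the state as a vector-valued function $\psi_\nu$, with norm $\|\psi\|_2^2=\mathbb E_\nu\|\psi_\nu\|^2$, and expand it in the orthonormal monomials of $\nu$. Multiplication by $\nu_l$ equals $f_l+f_l^\dagger$. Here $f_l$ removes $\nu_l$ from a monomial containing it and annihilates the other monomials. The operator $\sum_lf_l^\dagger f_l$ counts the degree.

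Put $B=\sum_ld_lf_l$. For $\psi$ of degree at most $k$, the Cauchy–Schwarz inequality gives

$$
\|B\psi\|_2\le2\sum_l\|f_l\psi\|_2\le2\sqrt{Lk}\,\|\psi\|_2.
$$

Since $B^\dagger\psi$ has degree at most $k+1$, duality gives $\|B^\dagger\psi\|_2\le2\sqrt{L(k+1)}\,\|\psi\|_2$. Therefore

$$
\|M_\xi\psi\|_2\le\Big(m_0+3\sqrt{(k+1)/N}\Big)\|\psi\|_2,\tag{30}
$$

and $M_\xi\psi$ has degree at most $k+1$.

Pass to the interaction picture of $H_c$. The corresponding unitary does not depend on $\nu$, so it preserves both norm and degree. Set $r=\lceil Nm_*^2\rceil$, which satisfies $Nm_*^2\le r\le2Nm_*^2$. Let $\phi_\nu$ be the sum of the terms of order $0,\dots,r-1$ in the Dyson series of the final state $\psi_\nu$. Its degree is at most $p(r-1)\le N/16\le L/4$.

The exact remainder is a time-ordered integral of $r$ interaction Hamiltonians acting on the initial state, followed by the full evolution. The latter is unitary for each $\nu$. The $r$ interaction Hamiltonians contain $pr$ factors of $M_\xi$, each acting on degree at most $pr-1$. Using Eq. (30), $m_0\le\sqrt{r/N}$ and $r!\ge(r/e)^r$, we obtain

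$$
\|\psi-\phi\|_2\le\frac{\tau^r}{r!}\Big[N\big(m_0+3\sqrt{pr/N}\big)^p\Big]^r\le\Big[e(1+3\sqrt p)^p\,\tau\,(r/N)^{(p-2)/2}\Big]^r\le\chi^r,\tag{31}
$$

with $D=e(1+3\sqrt p)^p\,2^{(p-2)/2}$. In particular, $\|\phi\|_2\le2$.

Let $E_\nu\le1$ be the measurement operator for success on input $\nu$. Each output is correct for at most two values of $\nu$, so $\sum_\nu E_\nu\le2$. Write $\phi_\nu=\sum_I\nu^I\phi_I$, where $I$ runs over the $\mathcal D$ subsets of $\{1,\dots,L\}$ of size at most $L/4$. Hoeffding's inequality gives $\mathcal D\,2^{-L}\le e^{-L/8}$. Applying Cauchy–Schwarz to the sum over $I$,

$$
\mathbb E_\nu\|E_\nu^{1/2}\phi_\nu\|^2\le\mathcal D\,2^{-L}\sum_I\sum_\nu\langle\phi_I|E_\nu|\phi_I\rangle\le2e^{-L/8}\|\phi\|_2^2\le8e^{-N/32}.\tag{32}
$$

By the triangle inequality, $\sqrt{\bar P}\le\chi^r+\sqrt8\,e^{-N/64}$. Squaring proves Eq. (28).

### B. Time to solution

If $m_*^2>1/(16p)$ or $\chi>1$, then ${\rm TTS}\ge\tau\ge1$ already gives ${\rm TTS}=\Omega(m_*^{-(p-2)})$.

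Otherwise, since $Nm_*^2\ge1$, Eq. (28) implies $P\le2\chi+16e^{-N/32}$. The repetition factor in Eq. (3) is at least $p_d/P$ by Bernoulli's inequality. Using $\tau\ge1$,

$$
{\rm TTS}\ge\frac{p_d\,\tau}{2\chi+16e^{-N/32}}\ge p_d\min\Big\{\frac{m_*^{-(p-2)}}{4D},\frac{e^{N/32}}{32}\Big\}=\Omega\big(m_*^{-(p-2)}\big),\tag{33}
$$

where the last step uses $m_*^{-(p-2)}\le N^{(p-2)/2}$.

Forward annealing makes no use of $\epsilon$, so for it we may choose $m_0\le1/N$, which gives $m_*=N^{-1/2}$. This completes the proof of Eq. (4).

## V. Conclusions

We have determined the optimal time to solution of reverse annealing in the $p$-spin model, up to constant factors, for every $p\ge3$ and every initial overlap. The threshold in the static phase diagram is not a limit of the Hamiltonian. A guess with any fixed positive overlap leads to the ground state in a time independent of $N$, with success probability as close to one as desired. The cost of a poor guess grows as $m_0^{-(p-2)}$ until $m_0$ reaches the level $N^{-1/2}$ of a random guess. No driver that is independent of the solution can improve this scaling.

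The comparison with forward annealing is settled as well. The exponential speedup reported in Ref. [7] is measured against the conventional forward schedule. When both schedules are optimized, the speedup at fixed $m_0>0$ is $\Theta(N^{(p-2)/2})$.

These results have limitations. The schedules are not adiabatic, and we have not optimized their constants. They also need accurate calibration, since an error $\delta$ in the last rotation reduces the success probability of the ideal final state to $\cos^{2N}(\delta/2)$. The lower bound counts access to the cost function through time evolution, and does not cover extra terms built from that function, such as counterdiabatic ones. We claim no advantage over classical algorithms, for which this model is easy. Whether the optimal scaling survives decoherence and control errors remains open.
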